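# The Sample Complexity of Multiclass Omniprediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** An omnipredictor is a single probabilistic forecast that lets every decision maker in a family compete with the best comparator for their own loss. For $k$ classes, generalized linear losses and linear comparators, Hu, Tian and Yang showed that about $\varepsilon^{-(k+1)}$ samples suffice. The best lower bound was $\varepsilon^{-2}$. We prove that the sample complexity is $\varepsilon^{-(k+2)/2}$ for every fixed $k\ge3$, up to one logarithmic factor. When $k$ also varies, it is $\binom{k+\lceil\varepsilon^{-2}\rceil}{k}^{\Theta(1)}$. We also find the optimal exponent for smooth losses, and improve the online rates for omniprediction and downstream swap regret.

## 1. Introduction

### 1.1 The problem

A *loss* is a function $\ell:\Omega\times[k]\to\mathbb R$ with $|\ell(a,i)-\ell(a,j)|\le2$. It comes with a best-response map $a_\ell(p)\in\arg\min_{a\in\Omega}\mathbb E_{y\sim p}\ell(a,y)$, with ties broken in any fixed way. Given a family $\mathcal L$ of losses and a family $\mathcal C$ of comparators $f:\mathcal X\to\Omega$, the omniprediction error [GKRSW22] of a predictor $p$ is
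$$\operatorname{err}(p)=\sup_{\ell\in\mathcal L,\ f\in\mathcal C}\mathbb E\big[\ell(a_\ell(p(x)),y)-\ell(f(x),y)\big].$$
As in [HTY26], predictors may be randomized, and the expectation includes their randomness. We make the usual measurability assumptions.

The main example in [HTY26] is the generalized linear model (*GLM*) problem:

- Features lie in the Euclidean unit ball of $\mathbb R^d$, and $\Omega=[-1,1]^k$.
- Comparators are the maps $x\mapsto Wx$, where each row of $W$ has norm at most 1.
- Losses are $\ell(t,i)=\omega(t)-t_i$, where $\omega$ is convex and differentiable with gradient in the probability simplex.

Let $n^*(k,\varepsilon)$ be the least number of i.i.d. samples from which a learner achieves error at most $\varepsilon$ on this problem with probability $2/3$, for every $d$ and every distribution.

### 1.2 Previous results

For $k=2$, $\tilde O(\varepsilon^{-2})$ samples suffice [OKK25, HTY26], which is the cost of a single loss. For general $k$, the best upper bound is $k\cdot O(1/\varepsilon)^{k+1}$ [HTY26]. It improves on roughly $\varepsilon^{-4k-2}$ for finite comparator classes [LRS25].

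To our knowledge, no lower bound had an accuracy exponent above 2. The exponential lower bound of Hu and Vadhan [HV25] concerns the circuit complexity of calibrated multiaccuracy, which is a sufficient condition for omniprediction.

For smooth GLM losses, Bateni et al. [BHHJT26] proved $\tilde O(\varepsilon^{-2})$ for $k\le3$ and $O_k(\varepsilon^{-(k-1)})$ for $k\ge4$. They left the optimal exponent for $k\ge4$ open.

Online, [HTY26] obtains regret $O_k(T^{k/(k+1)})$. The same rate follows from calibration [FV98] for the swap regret of all best-responding decision makers. Better swap regret bounds are known for $k=2$ [HW24], and for decision makers with few actions [RVKOST26].

### 1.3 New results

Throughout, $k\ge3$.

**Theorem 1 (optimal exponent).** For $\varepsilon\le\varepsilon_0(k)$,
$$c_k\,\varepsilon^{-(k+2)/2}\ \le\ n^*(k,\varepsilon)\ \le\ C_k\,\varepsilon^{-(k+2)/2}\log(1/\varepsilon).$$
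The lower bound holds for $d=k-1$, two fixed comparators, and every tie-breaking rule.

With two comparators, any single loss needs only $O(\varepsilon^{-2})$ samples. So omniprediction is polynomially harder than loss minimization as soon as there are three classes.

**Theorem 2 (any number of classes).** With absolute constants, for all $k\ge3$ and $\varepsilon\le\varepsilon_0$,
$$\log n^*(k,\varepsilon)=\Theta\left(\log\binom{k+\lceil\varepsilon^{-2}\rceil}{k}\right).$$

Thus $k^{O(1/\varepsilon^2)}$ samples suffice, which is polynomial in $k$ at fixed accuracy. On the other hand, $2^{\Omega(k)}$ samples are necessary at $\varepsilon=k^{-1/2}$, so no learner has sample complexity $\operatorname{poly}(k,1/\varepsilon)$.

The upper bound in Theorem 1 holds for general losses and comparators, under an online-learning assumption like that of [HTY26]. Define the *slope* $g_\ell(a)=(\ell(a,k)-\ell(a,i))_{i<k}$, and let $\mathcal F=\{g_\ell\circ f:\ell\in\mathcal L,f\in\mathcal C\}$. Say that $\mathcal F$ *has regret* $R(T)$ if, for each $T$, a deterministic algorithm chooses $F_t:\mathcal X\to[-2,2]^{k-1}$ from the past and guarantees
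$$\sup_{F\in\mathcal F}\sum_{t\le T}\langle F(x_t)-F_t(x_t),v_t\rangle\le R(T)\quad\text{whenever all }\|v_t\|_1\le2 .$$
For the GLM problem, online gradient descent on $W$ gives $R(T)=O(\sqrt{kT})$.

**Theorem 3 (general losses).** If $\mathcal F$ has regret $R$, then from $n$ samples one can learn a predictor whose error, with probability $1-\beta$, is
$$O_k\Big(R(n)/n+\big(\log(n/\beta)/n\big)^{2/(k+2)}\Big).$$

**Theorem 4 (smooth losses).** Fix $k\ge4$ and $\lambda\ge3/2$. Restrict the GLM problem to losses for which $g_\ell\circ a_\ell$ is $\lambda$-Lipschitz. The sample complexity is then $\Omega_k(\varepsilon^{-(k+1)/2})$ and $O_{k,\lambda}(\varepsilon^{-(k+1)/2}\log(1/\varepsilon))$.

Our hard instances belong to the class of [BHHJT26] for suitable regularity constants, and our upper bound covers that class after rescaling. This settles their exponent question when randomized predictors are allowed. Their own predictor is a deterministic index model.

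In the online problem, an adaptive adversary reveals $x_t$ and chooses $y_t$ without seeing the current random forecast $p_t$. The *regret* is $\sup_{\ell,f}\sum_t[\ell(a_\ell(p_t),y_t)-\ell(f(x_t),y_t)]$. The *downstream swap regret* replaces $f(x_t)$ by an arbitrary function of $p_t$, and takes the supremum over all losses on all action sets.

**Theorem 5 (online).** With probability $1-1/T$, one forecaster has regret $O_k(R(T)+T^{(k+3)/(k+5)}\log T)$ and downstream swap regret $O_k(T^{(k+3)/(k+5)}\log T)$. On the GLM problem, every forecaster has worst-case expected regret $\Omega_k(T^{k/(k+2)})$.

The upper bounds improve on $T^{k/(k+1)}$ for all $k\ge4$. The horizon needed for average regret $\varepsilon$ is therefore $\varepsilon^{-k/2-\Theta(1)}$. We do not determine the exact online exponent. We also do not optimize $C_k$, and we make no claims about running time.

**Method.** We first learn a forecast $q$ that is unbiased on every geometrically simple set of forecast values. We then round $q$ on a mesh adapted to its own distribution. The main new ingredient, Proposition 7, shows that one random mesh serves all losses. Its exponent comes from a weighted packing bound for convex functions. The matching lower bound places bets in $\varepsilon^{-(k-2)/2}$ directions on a sphere, each of which takes $\varepsilon^{-2}$ samples to price.

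## 2. Preliminaries

Put $m=k-1$. Identify a distribution on $[k]$ with its first $m$ coordinates, a point of $\Delta=\{p\in\mathbb R^m_{\ge0}:\sum_i p_i\le1\}$. Labels are the vertices of $\Delta$, and $\tilde p\in\mathbb R^k$ is the full probability vector. We write $|\cdot|$ for the Euclidean norm, and $\lesssim$ hides factors depending only on $k$.

The utility $U(a,p)=-\mathbb E_{y\sim p}\ell(a,y)$ is affine in $p$ with gradient $g_\ell(a)$. Hence $\psi=\sup_aU(a,\cdot)$ is convex and $2\sqrt m$-Lipschitz on $\mathbb R^m$, and $g(p)=g_\ell(a_\ell(p))$ is a subgradient of $\psi$ at $p$. Put
$$D(q,p)=\psi(q)-\psi(p)-\langle g(p),q-p\rangle\ge0 .$$
Since $U(a,q)\le\psi(q)$, every action $a$ and all $p,q\in\Delta$ satisfy
$$\ell(a_\ell(p),y)-\ell(a,y)\le\langle g_\ell(a),y-q\rangle+D(q,p)-\langle g(p),y-q\rangle.\tag{1}$$
The case $q=p$ is the argument of [GHKRW23]. It also shows that the left side is at most 8.

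Let $\Psi$ be the set of convex 1-Lipschitz functions on $\mathbb R^m$ that vanish at 0. An *agent* is a pair $(\psi,g)$ with $\psi\in\Psi$ and $g(p)\in\partial\psi(p)$ for all $p\in\Delta$. After shifting and rescaling, each loss gives an agent.

The next lemma is a form of defensive forecasting [VTS05]; see also [NRRX25]. Fix a horizon $n$ and a $1/n$-net $G\subset\Delta$ in $\ell_1$ with $|G|\lesssim n^m$. A *test* is a sequence of maps $w_t:\mathcal X\times G\to[-\frac14,\frac14]^m$, each determined by the earlier rounds. Write $Z_t=\langle w_t(x_t,q_t),y_t-q_t\rangle$, so $|Z_t|\le\frac12$. Let $\mathbb E_{t-1}$ condition on the first $t-1$ rounds.

**Lemma 6.** Given $N$ tests, put $L=\log(6N/\beta)$. One can choose distributions $\mathcal Q_t(x)$ on $G$ from the past, and forecast $q_t\sim\mathcal Q_t(x_t)$, so that with probability $1-\beta$ every test satisfies
$$\text{(a)}\ \ \sum_t(Z_t-Z_t^2)\le L,\qquad\text{(b)}\ \ \sum_t\mathbb E_{t-1}[Z_t-2Z_t^2]\le2L .$$

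*Proof.* Let $\bar w_t$ be the average of the tests, weighted by their wealths $\prod_{s<t}(1+Z_s)$. For each $y\in\Delta$, the nearest $q\in G$ has $\langle\bar w_t(x,q),y-q\rangle\le1/n$. By the minimax theorem, some $\mathcal Q_t(x)$ achieves this in expectation for all $y$ at once.

The expected final total wealth is then at most $eN$. So with probability $1-\beta/2$, every final wealth is at most $e^L$. As $\log(1+z)\ge z-z^2$ for $|z|\le\frac12$, this gives (a).

For each test, $\prod_t\frac{(1+Z_t)^{-1}}{\mathbb E_{t-1}(1+Z_t)^{-1}}$ has mean 1. So with probability $1-\beta/2$, all these products are at most $e^L$. On both events, $\prod_t\mathbb E_{t-1}(1+Z_t)^{-1}\ge e^{-2L}$. Now (b) follows from $(1+z)^{-1}\le1-z+2z^2$. ∎

## 3. Rounding for all agents at once

Call $S\subset G$ *simple* if it is the intersection of $G$ with a Boolean combination of at most $4m(480m^2)^m$ halfspaces. By Sauer's lemma, the logarithm of the number of simple sets is $\lesssim\log(2|G|)$. Unbiasedness on such a small geometric family was used in [RVKOST26].

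**Proposition 7.** Let $\hat\mu$ be a distribution on $G$ and $\tau\in(0,1]$. Put $\bar\mu(S)=2\hat\mu(S)+\tau$. There is a random map $\pi:G\to G$, whose law depends only on $G,\hat\mu,\tau$, with the following property. Let $(q,y)\in G\times\Delta$ be independent of $\pi$, and suppose every simple $S$ satisfies
$$\Pr[q\in S]\le\bar\mu(S),\qquad\big|\mathbb E[(y-q)\mathbf 1_S(q)]\big|\le\sqrt{\tau\bar\mu(S)}.\tag{2}$$
Then every agent satisfies
$$\mathbb E\big[D(q,\pi(q))-\langle g(\pi(q)),y-q\rangle\big]\lesssim\tau^{2/(m+3)}.\tag{3}$$

We build a mesh for one function $\phi\in\Psi$ and then apply the minimax theorem. Our cells are analogues of Macbeath regions. Counting them by pairing primal and dual volumes follows an idea from polytope approximation [AAFM22].

### 3.1 Local norms

Fix $\phi\in\Psi$ and $\delta\in(0,1]$. Let $\Phi=\phi+\frac12|\cdot|^2$, with convex conjugate $\Phi^*$. The gap $\Gamma(p,g)=\Phi(p)+\Phi^*(g)-\langle g,p\rangle$ is nonnegative and convex in $g$. It vanishes exactly when $g\in\partial\Phi(p)$. For $p\in\mathbb R^m$, put
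$$A_p=\{g:\Gamma(p,g)\le\delta\}=\{g:\Phi(p+v)\ge\Phi(p)+\langle g,v\rangle-\delta\ \text{ for all }v\}.$$
By strong convexity, $A_p$ contains a ball of radius $\sqrt{2\delta}$. Taking unit vectors $v$ shows that $A_p$ lies within distance $5/2$ of $p$. So its diameter $d_p$ lies in $[\sqrt\delta,5]$. Define a norm by
$$\|v\|_p=\delta^{-1}\max_{g,g'\in A_p}\langle g-g',v\rangle,$$
and let $B_p$ be its unit ball. Then $\|v\|_p\ge|v|$ and $\max_{|v|=1}\|v\|_p=d_p/\delta$. For any function $\psi$, write $\mathsf S_\psi(p,v)=\psi(p+v)+\psi(p-v)-2\psi(p)$.

**Lemma 8.**

1. Always $\mathsf S_\Phi(p,v)\ge\delta(\|v\|_p-2)$. If $\|v\|_p\le1$, then $\mathsf S_\Phi(p,v)\le2\delta$.
2. If $\|q-p\|_p\le\frac12$, then $\Gamma(q,g)\le2\delta$ for all $g\in A_p$, and the norms at $p$ and $q$ agree within a factor 2.
3. Doubling $\delta$ changes $\|\cdot\|_p$ by at most a factor 2.

*Proof.* For the first inequality, add the defining inequalities for $(g,v)$ and $(g',-v)$.

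Now fix $g_0\in\partial\Phi(p)$. By convexity, for $s\ge1$,
$$\{g:\Gamma(p,g)\le s\delta\}\subset g_0+s(A_p-g_0).\tag{4}$$
This proves part 3. It also gives $|\langle g-g_0,v\rangle|\le\|v\|_p\max\{\delta,\Gamma(p,g)\}$ for every $g$. We combine this with the identity
$$\Gamma(p+v,g)=\Gamma(p,g)-\langle g-g_0,v\rangle+\Gamma(p+v,g_0).$$
If $\|v\|_p\le1$, choosing $g\in\partial\Phi(p+v)$ gives $\Gamma(p+v,g_0)\le\delta\|v\|_p$. Adding this bound for $v$ and $-v$ completes part 1.

For part 2, take $v=q-p$. The identity gives $\Gamma(q,g)\le2\delta$ for $g\in A_p$, and $\Gamma(p,g)\le2\delta$ for $g\in A_q$. Now apply (4) at $q$ and at $p$. ∎

### 3.2 The packing bound

Put $\kappa=1/(10m^2)$.

**Lemma 9.** Let $P\subset\Delta$ be finite, with the sets $p+\kappa B_p$ pairwise disjoint. Then
$$\sum_{p\in P}d_p^2\lesssim\delta^{-(m-1)/2},\qquad\text{and hence}\qquad|P|\lesssim\delta^{-(m+1)/2}.$$

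*Proof. Primal volumes.* Suppose $d_p>s$ and $q\in p+\kappa B_p$. Then $d_q>s/2$. With $h=6\sqrt m\,\delta/s$, some coordinate $i$ therefore has $\|he_i\|_q\ge3$, and so $\mathsf S_\Phi(q,he_i)\ge\delta$.

On a line parallel to $e_i$, the integral of $\mathsf S_\phi(\cdot,he_i)$ is $h^2$ times the total increase in the slope of $\phi$. This is at most $2h^2$. Thus $\int_{[-2,2]^m}\mathsf S_\Phi(q,he_i)\,dq\lesssim h^2$. Markov's inequality and disjointness give
$$\sum_{p:\,d_p>s}\operatorname{vol}B_p\lesssim\delta/s^2.\tag{5}$$

*Dual volumes.* Let $c_p$ be the centroid of $A_p$, and let $E_p=(A_p-A_p)/(2m+2)$. The classical inclusion $c_p-A_p\subset m(A_p-c_p)$ gives $c_p+2E_p\subset A_p$. We claim that the sets $c_p+E_p$ have bounded overlap.

Let $g$ lie in both $c_p+E_p$ and $c_{p'}+E_{p'}$, and let $q\in p'+\kappa B_{p'}$. Lemma 8 gives $\Gamma(q,g)\le2\delta$. For $w\in E_p$ we have $g+w\in A_p$, so
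$$0\le\Gamma(q,g+w)=\Gamma(p,g+w)+\Gamma(q,g)-\Gamma(p,g)-\langle w,q-p\rangle\le3\delta-\langle w,q-p\rangle .$$
Hence $p'+\kappa B_{p'}\subset p+6(m+1)B_p$. Among the points whose sets contain $g$, choose $p$ to minimize $\operatorname{vol}B_p$. By disjointness there are at most $(6(m+1)/\kappa)^m$ such points, which proves the claim.

The sets $c_p+E_p$ lie in a fixed ball, so $\sum_p\operatorname{vol}E_p\lesssim1$. Moreover, $A_p-A_p$ is $\delta$ times the polar body of $B_p$. John's theorem therefore gives $\operatorname{vol}E_p\cdot\operatorname{vol}B_p\gtrsim\delta^m$, and so
$$\sum_p1/\operatorname{vol}B_p\lesssim\delta^{-m}.\tag{6}$$

By (5), (6) and Cauchy–Schwarz, the number $N_s$ of points with $d_p>s$ is $\lesssim\delta^{-(m-1)/2}/s$. Finally, $\sum_pd_p^2=\int_0^52sN_s\,ds$. ∎

### 3.3 Proof of Proposition 7

*The mesh.* Let $\delta_i=2^{-i}$, and let $I$ be the largest index with $\delta_I\ge\tau^{2/(m+3)}$. For $0\le i\le I$, let $P_i\subset G$ be a maximal set satisfying the hypothesis of Lemma 9 at scale $\delta_i$. Objects indexed by $p\in P_i$ refer to that scale.

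For $p\in P_i$, take an Auerbach basis $b_1,\dots,b_m$ of $\|\cdot\|_p$. This means that $\|b_j\|_p=1$ and $\|\sum_jc_jb_j\|_p\ge\max_j|c_j|$. The box $Q_p=p+\{\sum_jc_jb_j:|c_j|\le5\kappa\}$ satisfies
$$p+5\kappa B_p\subset Q_p\subset p+\tfrac1{2m}B_p .$$

The boxes of each level cover $G$. Indeed, for $q\in G$, maximality says that $q+\kappa B_q$ meets some $p+\kappa B_p$. The two norms then agree within a factor 4, so $\|q-p\|_p\le5\kappa$.

Each box meets at most $(48/\kappa)^m$ boxes of its own level, and the same holds for each adjacent level. Indeed, if $Q_p$ meets $Q_{p'}$, their norms agree within a factor 8. For $p'$ in a given level, the sets $p'+\frac\kappa8B_p$ are then disjoint and lie in $p+6B_p$.

Order each $P_i$. Let $\pi_i(q)$ be the first $p\in P_i$ with $q\in Q_p$, and put $S_p=\pi_i^{-1}(p)$. By the overlap bound, each $S_p$ is simple, and so is the intersection of any two. Lemma 9 gives $\tau|P_i|\lesssim1$, so $\sum_{p\in P_i}\bar\mu(S_p)\lesssim1$.

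*The cost for an arbitrary agent.* Define $J_p(\psi)=\sum_j\mathsf S_\psi(p,b_j)$. This is linear in $\psi$, and $J_p(\phi)\le2m\delta_i$ by Lemma 8. We claim that every agent $(\psi,g)$ and every $q\in S_p$ satisfy
$$D(q,p)\le J_p(\psi),\qquad|g(q)-g(p)|\le2m\,d_pJ_p(\psi)/\delta_i.\tag{7}$$
The function $r(v)=\psi(p+v)-\psi(p)-\langle g(p),v\rangle$ is convex and nonnegative. It is at most $J_p(\psi)$ at each $\pm b_j$, and hence on $B_p/m$. This gives the first bound. For $v=q-p$ and $w\in B_p/(2m)$,
$$\langle g(q)-g(p),w\rangle\le r(v+w)-r(v)\le J_p(\psi).$$
Since $B_p$ contains the Euclidean ball of radius $\delta_i/d_p$, the second bound follows.

Now take $\pi=\pi_I$ in (3), and write
$$g(\pi_I(q))=g(\pi_0(q))+\sum_{i=1}^I\big[g(\pi_i(q))-g(\pi_{i-1}(q))\big].$$
By (2) and $|P_0|\lesssim1$, the first term contributes $\lesssim\sqrt\tau$. The $i$-th difference is constant on each nonempty set $S_p\cap S_{p'}$ with $p\in P_i$ and $p'\in P_{i-1}$. Bound it by applying (7) twice at a point of that set, and bound the bias of the set by (2). Each $p$ occurs in $\lesssim1$ such pairs. So the left side of (3) is $\lesssim\sqrt\tau+\Lambda_\phi(\psi)$, where
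$$\Lambda_\phi(\psi)=\sum_{p\in P_I}\bar\mu(S_p)J_p(\psi)+\sum_{i=0}^I\sum_{p\in P_i}\frac{d_p}{\delta_i}\sqrt{\tau\bar\mu(S_p)}\,J_p(\psi).$$
At $\psi=\phi$, Cauchy–Schwarz and Lemma 9 give
$$\Lambda_\phi(\phi)\lesssim\delta_I+\sqrt\tau\sum_{i\le I}\delta_i^{-(m-1)/4}\lesssim\delta_I .$$
The last step uses $m\ge2$ and $\sqrt\tau\le\delta_I^{(m+3)/4}$.

*Mixing the meshes.* Restricted to $[-2,2]^m$, the set $\Psi$ is convex and compact in the uniform norm, and each $\Lambda_\phi$ is linear and continuous. For a suitable $C=C(m)$, the open sets $\{\psi:\Lambda_\phi(\psi)<C\delta_I\}$ cover $\Psi$. Take a finite subcover, indexed by functions $\phi_j$.

The minimax theorem gives a probability vector $\alpha$ with $\sum_j\alpha_j\Lambda_{\phi_j}(\psi)\le C\delta_I$ for all $\psi\in\Psi$. With probability $\alpha_j$, let $\pi$ be the map built from $\phi_j$. ∎

## 4. Upper bounds for fixed $k$

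**Proof of Theorem 3.** Run Lemma 6 on the $n$ samples. Alongside it, run the online learner for $\mathcal F$ on the residuals $v_t=y_t-q_t$. Use the tests
$$\theta e_i\mathbf 1_S(q)\quad\text{and}\quad\theta F_t(x)/2$$
for all simple $S$, all $i\le m$, and all $\theta=\pm2^{-j}$ with $2\le j\le n+1$. Then $L\lesssim\log(n/\beta)$. Put $\tau=36mL/n$. We may assume $\tau\le1$, since the error never exceeds 8.

Let $\hat\mu$ be the empirical distribution of $q_1,\dots,q_n$. For a fresh example $(x,y)$, draw $t$ uniformly and $q\sim\mathcal Q_t(x)$. The predictor outputs $\pi(q)$, with $\pi$ from Proposition 7.

*Condition (2).* The process $\exp\sum_{s\le t}\big(\frac12\mathbb E_{s-1}\mathbf 1_S(q_s)-\mathbf 1_S(q_s)\big)$ is a supermartingale. So with probability $1-\beta$, every simple $S$ has $\Pr[q\in S]\le2\hat\mu(S)+2L/n\le\bar\mu(S)$. For positive $\theta$, Lemma 6(b) then gives
$$\big|\mathbb E[(y_i-q_i)\mathbf 1_S(q)]\big|\le2\theta\bar\mu(S)+\frac{2L}{n\theta}.$$
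Choose $\theta\in[\theta^*/2,\theta^*]$, where $\theta^*=\sqrt{L/(n\bar\mu(S))}$. The right side is then at most $6\sqrt{L\bar\mu(S)/n}$, which proves (2).

*The comparator term.* Lemma 6(a) with $\theta\approx\sqrt{L/n}$, together with the regret bound, gives $\sup_F\sum_t\langle F(x_t),v_t\rangle\le R(n)+O(\sqrt{nL})$. To pass to the population, we bound
$$\Xi=\sup_{F\in\mathcal F}\sum_t\big(\mathbb E_{t-1}\langle F(x_t),v_t\rangle-\langle F(x_t),v_t\rangle\big)$$
by turning regret into a tail bound, as in [RS17].

Let $(x_t',v_t')$ be a conditionally independent copy of $(x_t,v_t)$ given the past. Define $\Xi'$ by replacing each conditional expectation with $\langle F(x_t'),v_t'\rangle$. Run two new copies of the online learner. In round $t$, deal them the examples $(x_t',v_t')$ and $(x_t,-v_t)$ in uniformly random order. Their combined payoff $M_t$ has conditional mean zero and $|M_t|\le8$. Their regret bounds give $\Xi'\le2R(n)+\sum_tM_t$.

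By Jensen's inequality and Hoeffding's lemma, $\mathbb Ee^{s\Xi}\le\mathbb Ee^{s\Xi'}\le e^{2sR(n)+32s^2n}$ for all $s>0$. So, except with a further probability $\beta$,
$$\sup_{F\in\mathcal F}\mathbb E\langle F(x),y-q\rangle\lesssim R(n)/n+\sqrt\tau.\tag{8}$$

Insert (3) and (8) into (1), with $a=f(x)$ and $p=\pi(q)$. Replacing $\beta$ by $\beta/3$ finishes the proof. ∎

Taking $R(n)=O(\sqrt{kn})$ gives the upper bound in Theorem 1.

**Upper bound in Theorem 4.** Keep $q$, (2) and (8). Let $\pi_i$ map each dyadic cube of side $2^{-i}$ to one of its points in $G$, and output $\pi_I(q)$. We have
$$D(q,p)\le\langle g(q)-g(p),q-p\rangle\le\lambda|q-p|^2 .$$
The difference $g\circ\pi_i-g\circ\pi_{i-1}$ is constant on each cube of level $i$, and has norm $\lesssim\lambda2^{-i}$. If $\tau2^{Im}\lesssim1$, telescoping as before bounds the left side of (3) by
$$O_{k,\lambda}\Big(4^{-I}+\sum_{i=0}^I2^{-i}\sqrt{\tau2^{im}}\Big).$$
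For $m\ge3$ and $2^{-I}\approx\tau^{1/(m+2)}$, this is $O_{k,\lambda}(\tau^{2/(k+1)})$. ∎

## 5. Lower bounds

For a strictly convex $H:\mathbb R^m\to\mathbb R$, put $\omega(t)=\max_{p\in\Delta}\{\langle t,\tilde p\rangle-H(p)\}$. The maximizer is unique, so $\omega$ defines a GLM loss. Its utility satisfies $U(t,p)\le H(p)$ on $\Delta$. Equality holds when $t=(s,0)+c\mathbf 1$ with $s\in\partial H(p)$. We use features in $\mathbb R^m$ and just two comparators:
$$f_0(x)=0,\qquad f_1(x)=(x,0).$$

We follow Assouad's method. The feature is uniform on $x_1,\dots,x_N$. Independent uniform signs $\sigma_j$ select the label law $q_j$ at $x_j$ from two candidates, whose KL divergence is at most $\chi$.

Given $n$ samples, the signs remain independent. Pinsker's inequality gives $\mathbb E\big|\mathbb E[\sigma_j\mid\text{sample}]\big|\le\sqrt{n\chi/(2N)}$. So any coefficients $\xi_j\in[-1,1]$ determined by the learner's output satisfy
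$$\mathbb E\big|\operatorname{avg}_j\xi_j\sigma_j\big|\le\sqrt{n\chi/(2N)}+N^{-1/2}.\tag{9}$$

**Lemma 10.** Let $x_1,\dots,x_N\in\mathbb R^m_{\ge0}$ be unit vectors with $N\ge48^2$, $\|x_j\|_1\le\sqrt h$, and pairwise distances at least $\theta$. If $\varepsilon\le\theta^2/(1100\sqrt h)$, then $n^*(k,\varepsilon)\ge c_0N/(h\varepsilon^2)$ for an absolute constant $c_0>0$.

*Proof.* Put $\gamma=12\varepsilon$ and $r=1/(4\sqrt h)$. Then $r\theta^2\ge22\gamma$. Since $\theta^2\le2$, also $4\gamma\le r/2$. Let
$$q_j=(r+4\gamma\sigma_j)x_j .$$
Then $\|q_j\|_1\le1/2$. Bounding KL divergence by $\chi^2$-divergence lets us take $\chi=640\gamma^2h$.

*Losses from bets.* Fix prices $r_1,\dots,r_N$. A bettor may abstain, for profit 0, or take bet $i$, for profit $\langle x_i,y\rangle-r_i$. Consider the GLM loss of
$$H(p)=\max\{0,\max_i(\langle x_i,p\rangle-r_i)\}+\tfrac\varepsilon2|p|^2 .$$
We have $\omega(0)\le0$ and $\omega((x_j,0))\le r_j$. So $f_0$ earns at least 0, and at $x_j$ the comparator $f_1$ earns at least the profit of bet $j$.

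Since $\partial H(p)\subset[0,2]^m$, some action in $[-1,1]^k$ attains $U(t,p)=H(p)$. Thus every best response $t$ attains it. The slope of $t$ therefore lies in $\partial H(p)$ plus the normal cone of $\Delta$ at $p$. So for some $s\in\partial H(p)$,
$$U(t,q)\le H(p)+\langle s,q-p\rangle\quad\text{for all }q\in\Delta .$$
The right side is a convex combination of the profits at $q$ of the options that are optimal at $p$, plus at most $\varepsilon/2$. The weights depend only on the loss and on $p$. So, up to $\varepsilon/2$, the decision maker earns no more than a bettor who best responds to $p$ with a fixed random tie-breaking rule.

*Three losses.* We use the following price lists.

| Prices | $r_j$ | Profit of bet $j$ at $x_j$ |
|---|---|---|
| low | $r-\gamma$ | $\gamma(4\sigma_j+1)$ |
| high | $r+\gamma$ | $\gamma(4\sigma_j-1)$ |
| informed | $r+2\gamma\sigma_j$ | $2\gamma\sigma_j$ |

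In each case, the profit of a bet $i\ne j$ at $x_j$ is at most $(r+4\gamma)(1-\theta^2/2)-r+2\gamma\le-5\gamma$. Such a bet is no better than bet $j$ or abstaining.

Consider the learned forecast $p$ at $x_j$. Let $\alpha_j$ be the probability that the low-price bettor takes bet $j$. Let $\alpha_j'$ be the probability that the high-price bettor takes any bet. Both are determined by the learner's output, because these two losses do not depend on $\sigma$.

These probabilities also control the bettor who faces informed prices.

- If $\sigma_j=-1$, every bet loses at least $2\gamma$. Whenever the low-price bettor takes bet $j$, we have $\langle x_j,p\rangle\ge r-\gamma$, so the informed-price bettor does not abstain. The expected profit is at most $-2\gamma\alpha_j$.
- If $\sigma_j=1$, only bet $j$ is profitable. Taking it requires $\langle x_j,p\rangle\ge r+2\gamma$, and then the high-price bettor does not abstain. The expected profit is at most $2\gamma\alpha_j'$.

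Compare with $f_1$ under low prices, and with $f_0$ otherwise. Up to $\varepsilon/2$ each, the three regrets are at least $\gamma$ times the averages of
$$(1-\alpha_j)(1+4\sigma_j),\qquad\alpha_j'(1-4\sigma_j),\qquad\alpha_j(1-\sigma_j)-\alpha_j'(1+\sigma_j).$$
Their sum is therefore at least
$$\gamma\big[1+\operatorname{avg}_j\sigma_j(4-5\alpha_j-5\alpha_j')\big]-3\varepsilon/2.\tag{10}$$

If $n\le c_0N/(h\varepsilon^2)$ with $c_0$ small, the right side of (9) is at most $1/24$. The average in (10) then has expected absolute value at most $1/4$. With probability at least $1/2$, one of the regrets is thus at least $\gamma/6-\varepsilon/2>\varepsilon$. So for some fixed $\sigma$, the learner fails with probability at least $1/2$. ∎

**Lower bound in Theorem 1.** Take $h=m$ and $\theta^2=1100\varepsilon\sqrt m$. Choose a maximal $\theta$-separated set of nonnegative unit vectors. Balls of radius $\theta$ around its $2^mN$ sign flips cover the sphere, so their projections cover the unit ball of $\mathbb R^{m-1}$. Hence $N\ge(4\theta)^{-(m-1)}$. Lemma 10 gives absolute constants $c_1,c_2>0$ such that
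$$n^*(k,\varepsilon)\ge\Big(\frac{c_2}{\varepsilon\sqrt m}\Big)^{(k+2)/2}\quad\text{whenever }\varepsilon\sqrt m\le c_1.\tag{11}$$
∎

**Lower bound in Theorem 5.** Feed the forecaster i.i.d. examples from the same instance, with $\varepsilon=c_kT^{-2/(k+2)}$ and $c_k$ small. In each round it uses a predictor learned from fewer than $T$ samples. By (9) and (10), its three expected regrets in that round sum to at least $7\varepsilon$. Its expected regret is therefore at least $2\varepsilon T$. ∎

**Lower bound in Theorem 2.** Put $s=\lceil\varepsilon^{-2}\rceil$, and decrease $c_1$ if necessary. If $\varepsilon\sqrt m\le c_1$, the claim follows from (11) and $\binom{k+s}k\le(e+es/k)^k$.

Otherwise, let $h=\lfloor c_3/\varepsilon^2\rfloor$ and $Q=\lfloor m/h\rfloor$. For a small absolute constant $c_3$, we have $Q\ge\max\{16,k/s\}$. Greedy selection gives $N\ge(Q/4)^{h/2}$ words in $[Q]^h$ at pairwise Hamming distance at least $h/2$. Encode each word as a unit vector with one entry $h^{-1/2}$ in each of $h$ blocks of size $Q$.

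For $\varepsilon\le\varepsilon_0$, Lemma 10 applies with $\theta=1$ and gives $n^*\ge N\ge Q^{h/4}$. The claim follows from $\binom{k+s}k\le(e+ek/s)^s$. ∎

**Lower bound in Theorem 4.** Let the $x_j$ form a grid of spacing $\rho$ in $[\frac1{4m},\frac1{2m}]^m$, so $N\gtrsim\rho^{-m}$. Fix a smooth function $b$, supported in $|v|<\frac12$, with $b(v)=v_1$ for $|v|\le\frac14$. Put $\gamma=c\rho$ and
$$H(p)=\tfrac12|p|^2-\gamma\rho\sum_j\sigma_j\,b\Big(\frac{p-x_j}\rho\Big),\qquad q_j=x_j+\gamma\sigma_je_1 .$$
For small $c=c(m)$, the Hessian of $H$ has eigenvalues in $[\frac12,\frac32]$. Use the best response $(\nabla H(p),0)$, which lies in $\Omega$ when $\rho$ is small.

Since $\nabla H(q_j)=x_j$, the comparator $f_1$ earns $H(q_j)$ at $x_j$. By strong convexity, the regret is at least
$$\tfrac14\operatorname{avg}_j\mathbb E|p(x_j)-q_j|^2\ge\tfrac{\gamma^2}8\big(1-\operatorname{avg}_j\xi_j\sigma_j\big),$$
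where $\xi_j$ is the expected sign of the first coordinate of $p(x_j)-x_j$. Here $\chi\lesssim\gamma^2$. Take $\gamma^2=32\varepsilon$. By (9), the regret exceeds $\varepsilon$ with probability at least $1/2$ unless $n\gtrsim N/\gamma^2\gtrsim\varepsilon^{-(k+1)/2}$. ∎

## 6. The upper bound in Theorem 2

In this section all constants are absolute. Put $s=\lceil\varepsilon^{-2}\rceil$ and $M=\binom{2k+s}s$.

We first quantize the features for one matrix $W$, using the perceptron argument of Zhang [Z02]. Start from $z=0$. While some row $W_i$ has $|\langle W_i,x-z\rangle|>\varepsilon$, add $\pm\varepsilon W_i$ to $z$, with the sign of that inner product. Each step lowers $|x-z|^2$ by more than $\varepsilon^2$, so there are at most $s$ steps. The result $z_W(x)$ takes at most $M$ values and satisfies $\|Wx-Wz_W(x)\|_\infty\le\varepsilon$.

Start from $W^1=0$ and run $B=ks$ rounds. In round $b$:

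1. Draw $n_0=ksM$ fresh samples. Let $p_b(x)$ be the empirical label distribution in the cell of $x$ under $z_{W^b}$. On empty cells, choose it arbitrarily.
2. Draw one more sample $(x,y)$. Obtain $W^{b+1}$ by a projected gradient step in the direction $(\tilde y-\tilde p_b(x))x^\top$, with step size $\sqrt{k/B}$.

The final predictor uses $p_b$ for a uniformly random $b$.

Let $e_b$ be the $\ell_1$ error of the cell means in round $b$, averaged according to the cell probabilities $P_j$. A cell with $n_j$ samples has expected error at most $2\sqrt{k/(n_j+1)}$. Also, $\mathbb E\frac1{n_j+1}\le\frac1{n_0P_j}$. Hence $\mathbb Ee_b\le2\sqrt{kM/n_0}\le2\varepsilon$.

Both $a_\ell(p_b(x))$ and $W^bz_{W^b}(x)$ are constant on cells. Their sup norms are at most 1 and 2 respectively. So (1) with $q=p$ gives, for all $\ell$ and $W$,
$$\mathbb E\big[\ell(a_\ell(p_b(x)),y)-\ell(Wx,y)\big]\le\mathbb E\big\langle(W-W^b)x,\ \tilde y-\tilde p_b(x)\big\rangle+2\varepsilon+3e_b .$$

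Average over $b$. The first term is bounded, uniformly in $W$, by the average regret of gradient descent plus
$$\frac{\sqrt k}B\Big\|\sum_b\Upsilon_b\Big\|_F+\frac1B\Big|\sum_b\langle W^b,\Upsilon_b\rangle\Big|,$$
where $\Upsilon_b$ is the bounded, conditionally centered gradient noise. Each of these three quantities has expectation $O(\sqrt{k/B})=O(\varepsilon)$.

By Markov's inequality, the error is $O(\varepsilon)$ with probability $2/3$. The number of samples is $O(k^2s^2M)$. This remains $\binom{k+s}k^{O(1)}$ after rescaling $\varepsilon$ by a constant, because $\binom{a+b}a$ is submultiplicative in each of $a$ and $b$. ∎

## 7. The online upper bound

Online, the mesh cannot be chosen in hindsight, so we change it slowly. We use two published facts.

- On $[-2,2]^m$, the class $\Psi$ has a uniform $\varepsilon$-net $\psi_1,\dots,\psi_N\in\Psi$ with $\log N\lesssim\varepsilon^{-m/2}$ [B76].
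- A closed halfspace containing the mean of a log-concave density has mass at least $1/e$ (Grünbaum's inequality; see [LV07]).

**Lemma 11.** Let $\varepsilon\le1/8$ and $T\ge\varepsilon^{-m/2-2}$. A deterministic procedure can choose maps $\pi_t:\Delta\to\Delta$, each before seeing $q_t$, with two properties.

1. For every agent, the points $p_t=\pi_t(q_t)$ satisfy $\sum_{t\le T}D(q_t,p_t)\lesssim\varepsilon T$.
2. The maps together take at most $M\lesssim\varepsilon^{-m/2-1}\log^2T$ values.

*Proof.* Put $\gamma=1/(10m+10)$ and $p_t'=p_t-\gamma(q_t-p_t)$. Define the linear functional
$$\Lambda_t(\psi)=\psi(q_t)-\psi(p_t)+\gamma^{-1}\big(\psi(p_t')-\psi(p_t)\big).$$
It is nonnegative on convex functions, and $D(q_t,p_t)\le\Lambda_t(\psi)\le3$ for every agent.

*The procedure.* Let $Z$ be a $\sqrt\varepsilon$-net of the ball of radius 2, with $|Z|\lesssim\varepsilon^{-m/2}$. For a probability vector $w$ on $[N]$, put
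$$\phi_w=\sum_iw_i\psi_i,\qquad\Phi_{w,z}=\phi_w+\tfrac12|\cdot-z|^2 .$$
Let $\nu_{w,z}$ be the distribution on $\Delta$ with density proportional to $e^{-\Phi_{w,z}/\varepsilon}$. The regularizer
$$\mathcal R(w)=\sum_iw_i\log w_i+\varepsilon\sum_{z\in Z}\log\int_\Delta e^{-\Phi_{w,z}/\varepsilon}$$
has oscillation at most $\log N+2|Z|\lesssim\varepsilon^{-m/2}$. By Pinsker's inequality, its Bregman divergence satisfies
$$\mathcal B(w',w)=\mathrm{KL}(w'\|w)+\varepsilon\sum_z\mathrm{KL}(\nu_{w,z}\|\nu_{w',z})\ge\tfrac12\|w'-w\|_1^2+2\varepsilon\sum_z\mathrm{TV}(\nu_{w,z},\nu_{w',z})^2.$$

Put $\eta=\varepsilon^{-m/2-1}/T\le\varepsilon$. Let $w_t$ maximize $\eta\sum_{s<t}\Lambda_s(\phi_w)-\mathcal R(w)$, and let $V_t$ be the maximum value.

For each $z$, keep a reference distribution, initially $\nu_{w_1,z}$. Reset it to $\nu_{w_t,z}$ whenever the two are more than $0.1$ apart in total variation. Given $q$, choose $g\in\partial\phi_{w_t}(q)$ and a point $z\in Z$ within $\sqrt\varepsilon$ of $q+g$. Let $\pi_t(q)$ be the mean of the reference distribution of $z$.

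*Step 1: $\Lambda_t(\phi_{w_t})\lesssim\varepsilon$.* Let $\Phi$ and $\nu$ correspond to $w_t$ and the point $z$ chosen for $q_t$. Normalize $\min_\Delta\Phi=0$. Strong convexity gives $\Phi(q_t)\le\varepsilon$.

Contracting $\Delta$ toward the minimizer shows that $u^m\int_\Delta e^{-u\Phi}$ is nondecreasing in $u$. Differentiating at $u=1/\varepsilon$ gives $\mathbb E_\nu\Phi\le m\varepsilon$, as in [KV06]. So the convex set $K=\{v\in\Delta:\Phi(v)\le10m\varepsilon\}$ has $\nu(K)\ge0.9$.

Suppose $p_t'\notin K$. The map $h(v)=(v+\gamma q_t)/(1+\gamma)$ sends $p_t'$ to $p_t$, so $p_t\notin h(K)$. It sends $\Delta$ into $\Delta$ and increases $\Phi$ there by at most $\gamma\varepsilon$. Hence
$$\nu(h(K))\ge0.9(1+\gamma)^{-m}e^{-\gamma}>0.8 .$$
The reference distribution then gives mass above $0.7$ to a compact convex set that excludes its mean. This contradicts Grünbaum's inequality. So $p_t'\in K$, and $\Lambda_t(\phi_{w_t})\le\Lambda_t(\Phi)\le\varepsilon+10m\varepsilon/\gamma$.

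*Step 2: the rounding cost.* The maximizers are interior, so
$$\mathcal B(w_t,w_{t+1})+\mathcal B(w_{t+1},w_t)=\eta\Lambda_t(\phi_{w_{t+1}}-\phi_{w_t}).$$
This gives $\|w_{t+1}-w_t\|_1\le3\eta$. Hence $V_{t+1}-V_t\le\eta\Lambda_t(\phi_{w_t})+9\eta^2\lesssim\eta\varepsilon$, and $V_{T+1}-V_1\lesssim\varepsilon^{-m/2}$.

By the bound on the oscillation of $\mathcal R$, every $i$ has $\sum_t\Lambda_t(\psi_i)\lesssim\varepsilon^{-m/2}/\eta=\varepsilon T$. Passing from the net to all of $\Psi$ costs $\lesssim\varepsilon$ per round. This proves property 1.

*Step 3: the number of resets.* Since the functionals $\Lambda_t$ are nonnegative, $\mathcal B(w_s,w_t)\le V_t-V_s$ for $s<t$. Sum $\mathrm{TV}(\nu_{w_s,z},\nu_{w_t,z})^2$ over all $z$ and all dyadic time intervals $[s,t]$. The total is $\lesssim\varepsilon^{-m/2-1}\log T$.

The interval leading up to a reset of $z$ splits into $O(\log T)$ dyadic intervals. By the triangle inequality and Cauchy–Schwarz, these contribute $\Omega(1/\log T)$ to the total. Different resets use different terms. This proves property 2. ∎

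**Upper bounds in Theorem 5.** Put $\varepsilon=(\log^3T/T)^{2/(m+6)}$. We may assume that $T$ is large enough for $\varepsilon\le1/8$. Number the values of the maps $\pi_t$ in order of creation. Choose $q_t$ by Lemma 6, with $\beta=1/T$ and the tests
$$\varepsilon F_t(x),\qquad\pm\varepsilon e_i\mathbf 1[\pi_t(q)\text{ is the }j\text{-th value}]\quad(i\le m,\ j\le M).$$
As before, $F_t$ is trained on the residuals $y_t-q_t$. Forecast $p_t=\pi_t(q_t)$. Since $L\lesssim\log T$, Lemma 6(a) gives
$$\sup_{F\in\mathcal F}\sum_t\langle F(x_t),y_t-q_t\rangle\lesssim R(T)+\varepsilon T,$$
$$\sum_p\Big\|\sum_{t:\,p_t=p}(y_t-q_t)\Big\|_1\le m\Big(\varepsilon T+\frac{ML}\varepsilon\Big)\lesssim\varepsilon T .$$

Sum (1) over $t$. Lemma 11 bounds the middle term, and the second display bounds the last term. The first term is bounded by the first display when $a=f(x_t)$, and by the second when $a$ is a function of $p_t$. Finally, $\varepsilon T\le T^{(k+3)/(k+5)}\log T$. ∎
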